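\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cg}{\mathring{\mathfrak{g}}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\al}{\alpha}
\newcommand{\E}{\mathsf{E}}
\newcommand{\xz}{\mathsf{x}_0}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\cDel}{\mathring{\Delta}}
\newcommand{\wt}{\operatorname{wt}}

\title[Cominuscule prefundamental representations]
{A uniform proof of the realization of cominuscule prefundamental representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
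Jang, Kwon and Park realized the prefundamental modules $L_{r,a}^{\pm}$ of
Hernandez and Jimbo on the unipotent quantum coordinate ring $U_q^-(w_r)$ for
every cominuscule node $r$. We give a short proof of their theorem, which treats
all types and both signs at once and does not use the character formula for
$L_{r,a}^\pm$. The proof also gives a closed formula for the shift of the
spectral parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be an affine Kac-Moody algebra of untwisted type with index set
$I=\{0,\dots,n\}$, and let $\cg$ be its simple subalgebra with index set
$I_0=I\setminus\{0\}$. Write $\delta=\sum_{i\in I}a_i\al_i=\al_0+\theta$ for the
null root. We denote by $U_q(\bo)$ the Borel subalgebra of the corresponding
quantum loop algebra over $\bk=\mathbb{C}(q)$.

Hernandez and Jimbo \cite{HJ} attached to each $r\in I_0$ and $a\in\bk^\times$
two irreducible $U_q(\bo)$-modules $L^\pm_{r,a}$, called prefundamental. Together
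with the one-dimensional modules, they produce all simple objects of the category
$\mathcal{O}$ of \cite{HJ} by taking tensor products and subquotients. Their
characters are given by a product formula, which was conjectured by Mukhin and
Young \cite{MY14} and established in \cite{Lee,Neg}.

Suppose that $r$ is cominuscule, which means $a_r=1$. Let $U_q^-(w_r)$ be the
unipotent quantum coordinate ring determined by the $r$-th fundamental coweight,
and let $\xz\in U_q^-(w_r)$ be the dual root vector of the maximal root $\theta$
(see Section \ref{sec:ring}). Jang, Kwon and Park realized $L^\pm_{r,a}$ on
$U_q^-(w_r)$, first for types $A_n^{(1)}$ and $D_n^{(1)}$ \cite{JKP23} and then
for all cominuscule $r$ \cite[Theorems 1.1, 5.4 and 5.15]{JKP24}. The purpose of
this paper is to give a simpler proof of their result, in the following form.

\begin{thm}[Proposition \ref{prop:module}, Theorem \ref{thm:main}]\label{thm:intro}
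Let $r$ be cominuscule and $a\in\bk^\times$. For homogeneous $u\in U_q^-(w_r)$, set
\begin{gather*}
k_iu=q^{(\al_i,\wt u)}u\quad(i\in I),\qquad e_iu=e_i'(u)\quad(i\in I_0),\\
e_0u=a\,\xz u\qquad\big(\text{resp. }e_0u=a\,q^{-(\theta,\wt u)}u\,\xz\big),
\end{gather*}
where $e_i'$ is Kashiwara's $q$-derivation. Then $U_q^-(w_r)$ is a
$U_q(\bo)$-module isomorphic to $L^-_{r,a\eta_r}$ (resp.~$L^+_{r,-a\eta_r}$), where
\begin{equation}\label{eq:eta}
\eta_r=-o(r)\,(q_r-q_r^{-1})\prod_{i\in I}(-q_i)^{-a_i}.
\end{equation}
\end{thm}

Here $o(r)=\pm1$ is the sign in the definition of the Drinfeld generators. Since
$a$ is arbitrary, every $L^\pm_{r,b}$ $(b\in\bk^\times)$ arises in this way.
Formula \eqref{eq:eta} agrees with the values listed in \cite{JKP24} for types
$A$, $D$, $E$, and corrects those for types $B$, $C$ (see Remark \ref{rem:eta}).

The proof in \cite{JKP24} has three parts. The defining relations of $U_q(\bo)$
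are obtained from braid group symmetries on the $q$-boson algebra for one sign,
and from a separate calculation for the other. The highest $\ell$-weight is found
by expanding an affine root vector $\E_{\delta-\al_r}$ in each type and
evaluating it by means of dual canonical bases, crystals and quantum shuffles.
Irreducibility is then deduced from the character formula of \cite{Lee,Neg}.

Our proof needs none of these tools, and uses only standard properties of PBW
bases and Drinfeld generators. Its main step is Proposition \ref{prop:key}. There
we observe that a single anti-automorphism carries each affine root vector
$\E_{\delta-\beta}$ to the generator $F(\beta)$ of $U_q^-(w_r)$, up to a Cartan
factor, and we deduce that $\E_{\delta-\beta}$ sends $1$ to an explicit non-zero
multiple of $F(\beta)$. No expansion of $\E_{\delta-\beta}$ is required. Letting
$\beta$ vary gives irreducibility, and taking $\beta=\al_r$ gives $\eta_r$. The
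defining relations follow from the Leibniz rule for $e_i'$ and one
$q$-commutation relation.

Besides the definition of the modules, we take two ideas from \cite{JKP24}. One
is that the translation by the $r$-th fundamental coweight relates $e_0$ to
$F(\theta)$ \cite[Lemma 4.11]{JKP24} (cf.~the remark after
\cite[Theorem 4.7]{B94}); it is used there to check the Serre relations. The
other is the recursion in the last step of our proof \cite[Lemma 5.14]{JKP24},
for which the authors credit a referee of \cite{JKP23}. We also mention that the
$q$-oscillator representations in type $A$ \cite{BGKNR} are forerunners of
Theorem \ref{thm:intro}, that Jang \cite{Jang} has obtained a twisted analogue of
it, and that Negu\c{t} \cite{Neg} has given a different model of all simple
modules in $\mathcal O$ in terms of shuffle algebras.

In Section \ref{sec:prelim}, we fix notation and state the known results on which
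the proof depends. In Section \ref{sec:ring}, we study the action of the
$q$-derivations on $U_q^-(w_r)$. In Section \ref{sec:prefund}, we prove Theorem
\ref{thm:intro}.

\section{Quantum loop algebras}\label{sec:prelim}

\subsection{Cartan data and quantum group}
Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$. The root lattice
$\sfQ=\bigoplus_{i\in I}\Z\al_i$ carries the symmetric form
$(\al_i,\al_j)=d_ia_{ij}$, where the $d_i$ are coprime positive integers. Put
$q_i=q^{d_i}$. We write $[\beta]_i$ for the coefficient of $\al_i$ in
$\beta\in\sfQ$. Let $\mathring{\sfQ}$ and $\cDel^+$ be the root lattice and the
set of positive roots of $\cg$. Note that $(\theta,\,\cdot\,)=-(\al_0,\,\cdot\,)$.

For elements $X,Y$ of a $\bk$-algebra and $c\in\bk$, put $D(X,c)(Y)=XY-cYX$. For
$i\ne j$, the $q$-binomial theorem factors the Serre polynomial as
\begin{equation}\label{eq:Serre}
\begin{split}
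S_{ij}(X,Y)&:=\sum_{m=0}^{1-a_{ij}}(-1)^m
\begin{bmatrix}1-a_{ij}\\ m\end{bmatrix}_{q_i}X^{1-a_{ij}-m}YX^m\\
&\phantom{:}=\Bigg(\prod_{m=0}^{-a_{ij}}D\big(X,q_i^{\pm(a_{ij}+2m)}\big)\Bigg)(Y).
\end{split}
\end{equation}
The factors commute, and both signs give the same product.

The quantum loop algebra $U$ is generated by $e_i$, $f_i$ and commuting
invertible elements $k_i$ $(i\in I)$, with the relations
\begin{gather*}
k_ie_jk_i^{-1}=q^{(\al_i,\al_j)}e_j,\qquad
k_if_jk_i^{-1}=q^{-(\al_i,\al_j)}f_j,\qquad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\\
S_{ij}(e_i,e_j)=S_{ij}(f_i,f_j)=0\quad(i\neq j),\qquad k_\delta=1,
\end{gather*}
where $k_\beta=\prod_ik_i^{[\beta]_i}$. It is $\sfQ$-graded by
$\wt e_i=-\wt f_i=\al_i$. Multiplication gives an isomorphism
$U^+\otimes U^0\otimes U^-\cong U$, the three factors being generated by the
$e_i$, the $k_i^{\pm1}$ and the $f_i$, respectively. The Borel subalgebra
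$U_q(\bo)=U^+U^0$ is presented by those of the above generators and relations
which do not involve any $f_i$ \cite[4.21]{Jan}. Let $*$ be the $\bk$-linear
anti-automorphism of $U$ fixing $e_i$, $f_i$ and inverting $k_i$.

\subsection{Braid group symmetries}
Let $T_i$ be the automorphism $T''_{i,1}$ of \cite{Lu10}. Thus
$T_i(k_\beta)=k_{s_i\beta}$ and, for $j\neq i$,
\begin{align*}
T_i(e_i)&=-f_ik_i, &
T_i(e_j)&=\textstyle\sum_{l+m=-a_{ij}}(-q_i)^{-m}e_i^{(l)}e_je_i^{(m)},\\
T_i(f_i)&=-k_i^{-1}e_i, &
T_i(f_j)&=\textstyle\sum_{l+m=-a_{ij}}(-q_i)^{m}f_i^{(m)}f_jf_i^{(l)},
\end{align*}
with the usual divided powers. We have $*\circ T_i\circ *=T_i^{-1}$
\cite[37.2.4]{Lu10}.

Let $W$ be the Weyl group of $\g$. The extended affine Weyl group is
$W\rtimes\mathcal T$, where $\mathcal T$ is a group of diagram automorphisms,
which also acts on $U$. For a reduced expression $w=\tau s_{j_1}\cdots s_{j_m}$
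with $\tau\in\mathcal T$, the automorphism $T_w=\tau T_{j_1}\cdots T_{j_m}$
depends only on $w$. For $i\in I_0$, the translation
$t_i\in W\rtimes\mathcal T$ by the $i$-th fundamental coweight acts on $\sfQ$ by
\begin{equation}\label{eq:translation}
t_i(\beta+m\delta)=\beta+(m-[\beta]_i)\delta\qquad(\beta\in\mathring{\sfQ},\ m\in\Z).
\end{equation}
We use the following facts.
\begin{itemize}
\item[(T1)] If $s_{j_1}\cdots s_{j_m}$ is reduced, then
$T_{j_1}\cdots T_{j_{m-1}}$ sends $e_{j_m}$ into $U^+$ and $f_{j_m}$ into $U^-$
\cite[40.1.2]{Lu10}.
\item[(T2)] $T_{t_i}(e_j)=e_j$ for distinct $i,j\in I_0$ \cite[Lemma 3.2]{B94}.
\end{itemize}

Let $U_q^-(\cg)$ be the subalgebra generated by $f_i$ $(i\in I_0)$. Given a
reduced expression $w=s_{i_1}\cdots s_{i_\ell}$ in $W$, put
\begin{equation}\label{eq:root vector}
\beta_m=s_{i_1}\cdots s_{i_{m-1}}(\al_{i_m}),\qquad
F(\beta_m)=T_{i_1}\cdots T_{i_{m-1}}(f_{i_m})\qquad(1\le m\le\ell).
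\end{equation}
The $\beta_m$ enumerate the positive roots which $w^{-1}$ makes negative. The span
$U_q^-(w)$ of the PBW monomials $F(\beta_1)^{c_1}\cdots F(\beta_\ell)^{c_\ell}$
depends only on $w$, and is called the {\em unipotent quantum coordinate ring}.
We need its properties only for $w$ in the Weyl group of $\cg$.
\begin{itemize}
\item[(T3)] If $w$ is the longest element of the Weyl group of $\cg$, then the
PBW monomials form a basis of $U_q^-(\cg)$ \cite[8.24]{Jan}.
\item[(T4)] For $l<m$, the element
$F(\beta_m)F(\beta_l)-q^{-(\beta_l,\beta_m)}F(\beta_l)F(\beta_m)$ is a linear
combination of PBW monomials in $F(\beta_{l+1}),\dots,F(\beta_{m-1})$, and
$U_q^-(w)$ is a subalgebra \cite{LS91} (see also \cite{Ki12}).
\end{itemize}

\subsection{$q$-Derivations}
For $i\in I_0$, define linear operators $e_i'$ and $e_i^\star$ on $U_q^-(\cg)$ by
$e_i'(f_j)=e_i^\star(f_j)=\delta_{ij}$ and, for homogeneous $x,y$,
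\begin{equation}\label{eq:Leibniz}
\begin{split}
e_i'(xy)&=e_i'(x)y+q^{(\al_i,\wt x)}x\,e_i'(y),\\
e_i^\star(xy)&=q^{(\al_i,\wt y)}e_i^\star(x)y+x\,e_i^\star(y).
\end{split}
\end{equation}
The following hold for $x,y\in U_q^-(\cg)$; see \cite[\S3.4]{Kas91} and
\cite[1.2.13, 3.1.6, 38.1.6]{Lu10}.
\begin{itemize}
\item[(D1)] There is a non-degenerate symmetric bilinear form
$(\ ,\ )_{\rm K}$ on $U_q^-(\cg)$, for which distinct weight spaces are
orthogonal, such that $(1,1)_{\rm K}=1$,
$(f_ix,y)_{\rm K}=(x,e_i'y)_{\rm K}$ and $(xf_i,y)_{\rm K}=(x,e_i^\star y)_{\rm K}$.
\item[(D2)] $(q_i-q_i^{-1})[e_i,y]=e_i^\star(y)k_i-k_i^{-1}e_i'(y)$.
\item[(D3)] If $T_i(y)\in U^-$, then $e_i^\star(y)=0$.
\end{itemize}
By (D1), the operators $e_i'$ satisfy the Serre relations. Hence
$e_i\mapsto e_i'$ defines an action on $U_q^-(\cg)$ of the subalgebra generated by
$e_i$ $(i\in I_0)$. We denote this action by a dot.

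\subsection{Drinfeld generators and highest $\ell$-weights}
Fix $o:I_0\to\{\pm1\}$ taking opposite values on adjacent nodes. For $i\in I_0$
and $m\ge1$, put
\begin{equation}\label{eq:Drinfeld}
x^-_{i,m}=o(i)^mT_{t_i}^m(f_i),\qquad
\psi^+_{i,m}=(q_i-q_i^{-1})[e_i,x^-_{i,m}],\qquad \psi^+_{i,0}=k_i.
\end{equation}
These are among the Drinfeld generators \cite[4.6, 4.7]{B94}.\footnote{Our signs
are those of \cite{BCP,JKP24}. The automorphisms $T_i$ printed in \cite{B94} are
conjugate to ours under $e_j\mapsto-e_j$, $f_j\mapsto-f_j$ $(j\in I)$, which at
most replaces $o$ by $-o$ in \eqref{eq:Drinfeld}.} They lie in $U_q(\bo)$
\cite[\S2]{HJ}, and $\wt x^-_{i,m}=m\delta-\al_i$. We need only one of the
Drinfeld relations, namely $[h_{i,1},x^-_{i,m}]=-(q_i+q_i^{-1})x^-_{i,m+1}$. Since
$\psi^+_{i,1}=(q_i-q_i^{-1})k_ih_{i,1}$, it reads
\begin{equation}\label{eq:recursion}
[k_i^{-1}\psi^+_{i,1},\,x^-_{i,m}]=-(q_i^2-q_i^{-2})\,x^-_{i,m+1}.
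\end{equation}

A non-zero vector $v$ of a $U_q(\bo)$-module is of {\em highest $\ell$-weight}
$(\Psi_i(z))_{i\in I_0}$ if $e_iv=0$ and
$\sum_{m\ge0}z^m\psi^+_{i,m}v=\Psi_i(z)v$ for all $i\in I_0$. An irreducible module
containing such a vector is determined by $(\Psi_i(z))_{i\in I_0}$ up to
isomorphism \cite[Proposition 3.4]{HJ}. The {\em prefundamental module}
$L^\pm_{r,a}$ is the one with $\Psi_r(z)=(1-az)^{\pm1}$ and $\Psi_i(z)=1$ for
$i\neq r$.

\section{Unipotent quantum coordinate ring $U_q^-(w_r)$}\label{sec:ring}

\subsection{The translation $t_r$}
From now on, we fix $r\in I_0$ with $a_r=1$, and put
\[
J=I_0\setminus\{r\},\qquad \Phi=\{\,\beta\in\cDel^+\mid[\beta]_r=1\,\}.
\]
Write $t_r^{-1}=w_r\tau$ with $w_r\in W$ and $\tau\in\mathcal T$. Choose a reduced
expression $w_r=s_{i_1}\cdots s_{i_\ell}$, so that
$T_{t_r}=\tau^{-1}T_{i_\ell}\cdots T_{i_1}$, and use the notation
\eqref{eq:root vector}.

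\begin{lem}\label{lem:roots}
We have $\{\beta_1,\dots,\beta_\ell\}=\Phi$ and $i_1,\dots,i_\ell\in I_0$.
Moreover, $\beta_1=\al_r$, $\beta_\ell=\theta$, $i_\ell=\tau(0)$ and $q_r=q_0$.
\end{lem}
\begin{proof}
The $\beta_m$ are the positive roots made negative by $t_r=\tau^{-1}w_r^{-1}$.
Since $[\beta]_r\in\{0,1\}$ for $\beta\in\cDel^+$, they form the set $\Phi$ by
\eqref{eq:translation}. No $i_m$ is $0$, as the first such $m$ would give
$[\beta_m]_0=1$. The only simple root in $\Phi$ is $\al_r$, so $\beta_1=\al_r$.
Finally,
\[
\tau^{-1}(\al_{i_\ell})=-t_r(\beta_\ell)=\delta-\beta_\ell
\quad\text{and}\quad
\tau(\al_r)=w_r^{-1}t_r^{-1}(\al_r)=\delta+w_r^{-1}(\al_r)
\]
are simple roots in which $\al_0$ occurs. Hence both are equal to $\al_0$, which
gives the remaining assertions.
\end{proof}

Put $M=U_q^-(w_r)\subset U_q^-(\cg)$. A PBW monomial of weight $-\gamma$ in $M$ has
exactly $[\gamma]_r$ factors. Therefore
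\begin{equation}\label{eq:weights}
\text{if $[\gamma]_r\le1$, then}\quad
M_{-\gamma}=
\begin{cases}
\bk & \text{for $\gamma=0$,}\\
\bk F(\gamma) & \text{for $\gamma\in\Phi$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
We set
\begin{equation}\label{eq:x0}
\xz=\prod_{j\in J}(1-q_j^2)^{-a_j}\,F(\theta).
\end{equation}
By \cite[38.2.3]{Lu10}, this is the dual root vector
$F(\theta)/(F(\theta),F(\theta))_{\rm K}$. The proofs below use only the
definition \eqref{eq:x0}, and another normalization would merely rescale $a$ in
Theorem \ref{thm:intro}.

\subsection{$q$-Derivations on $U_q^-(w_r)$}
The next lemma is known (cf.~\cite[Theorem 5.18]{Zw09},
\cite[Lemma 4.9]{JKP24}). We include a direct proof.

\begin{lem}\label{lem:stable}
We have $e_j^\star(M)=0$ for $j\in J$, and $e_i'(M)\subset M$ for $i\in I_0$.
\end{lem}
\begin{proof}
Let $j\in J$. Since $\al_j\notin\Phi$, the expression
$s_js_{i_1}\cdots s_{i_\ell}$ is reduced. By (T1) and (D3), $e_j^\star$ kills each
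$F(\beta_m)$, and hence $M$. By (D1), this says that $M\subset N^\perp$, where
$N=\sum_{j\in J}U_q^-(\cg)f_j$.

Extend $s_{i_1}\cdots s_{i_\ell}$ on the right to a reduced expression of the
longest element for $\cg$. The additional root vectors have weights $-\gamma$ with
$[\gamma]_r=0$, so they belong to the left ideal $N$. Thus $U_q^-(\cg)=M+N$ by
(T3). Comparing dimensions in each weight, we get $M=N^\perp$. Since
$f_iN\subset N$, this space is stable under $e_i'$ by (D1).
\end{proof}

\begin{lem}\label{lem:x0}
For $i\in I_0$, we have
\[
(e_i')^{1-a_{i0}}(\xz)=0,\qquad
\xz\,e_i'(\xz)=q_0^{-(a_{0i}+2)}\,e_i'(\xz)\,\xz .
\]
\end{lem}
\begin{proof}
The first element lies in $M_{-\gamma}$ with
$\gamma=\theta-(1-a_{i0})\al_i=s_i(\theta+\al_i)$. As $\theta+\al_i$ is neither
zero nor a root, it vanishes by \eqref{eq:weights}.

For the second identity, note that $q_0^{a_{0i}+2}=q^{(\theta,\theta-\al_i)}$. The
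identity is trivial if $e_i'(\xz)=0$ or $\theta=\al_i$. Otherwise
$\theta-\al_i\in\Phi$ and $e_i'(\xz)\in\bk F(\theta-\al_i)$ by \eqref{eq:weights}.
Since $\theta=\beta_\ell$, (T4) expresses the difference of the two sides as a
linear combination of PBW monomials of weight $-(2\theta-\al_i)$ not involving
$F(\theta)$. Here $[2\theta-\al_i]_r=2$, so such a monomial has two factors, each
of height at most ${\rm ht}(\theta)-1$. Their heights cannot add up to
$2\,{\rm ht}(\theta)-1$, so the difference is zero.
\end{proof}

\subsection{Affine root vectors}
For $\beta=\beta_m\in\Phi$, put
\[
\E_{\delta-\beta}=\tau^{-1}T_{i_\ell}\cdots T_{i_{m+1}}(e_{i_m}).
\]
By (T1), this is an element of $U^+$ of weight $-t_r(\beta)=\delta-\beta$. From
Lemma \ref{lem:roots} and $T_r(f_r)=-k_r^{-1}e_r$, we obtain
\begin{equation}\label{eq:extreme}
\E_{\delta-\theta}=e_0,\qquad x^-_{r,1}=-o(r)\,k_r\,\E_{\delta-\al_r}.
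\end{equation}
Since $[\delta-\beta]_0=1$ and $[\delta-\beta]_r=0$, a monomial in the $e_i$ of
weight $\delta-\beta$ contains $e_0$ once and does not contain $e_r$. Sorting the
monomials by their last letter, we may write
\begin{equation}\label{eq:u}
\E_{\delta-\beta}\in u_\beta\,e_0+\sum_{j\in J}U^+e_j,
\end{equation}
where $u_\beta$ is a polynomial of weight $\theta-\beta$ in $e_j$ $(j\in J)$. We
can evaluate $u_\beta$ on $F(\theta)$ without knowing its coefficients.

\begin{prop}\label{prop:key}
For $\beta\in\Phi$, we have
\[
u_\beta\cdot F(\theta)=q^{(\beta,\beta)-(\theta,\theta)}c_\beta\,F(\beta),
\qquad\text{where}\quad
c_\beta=\prod_{j\in J}(q_j-q_j^{-1})^{[\theta-\beta]_j}.
\]
In particular, $u_{\al_r}\cdot\xz=\kappa f_r$ with
$\kappa=\prod_{j\in J}(-q_j)^{-a_j}$.
\end{prop}
\begin{proof}
Consider the anti-automorphism $\sigma=*\circ T_{t_r}^{-1}$ of $U$. It fixes $e_j$
for $j\in J$ by (T2). For $\beta=\beta_m$, we have
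\begin{align*}
\sigma(\E_{\delta-\beta})
&=\big(T_{i_1}^{-1}\cdots T_{i_m}^{-1}(e_{i_m})\big)^*
 =T_{i_1}\cdots T_{i_m}(e_{i_m})\\
&=-F(\beta)k_\beta=-q^{(\beta,\beta)}k_\beta F(\beta).
\end{align*}
The case $\beta=\theta$ gives $\sigma(e_0)$. Hence, applying $\sigma$ to
\eqref{eq:u}, we get
\begin{equation}\label{eq:congruence}
q^{(\beta,\beta)}k_\beta F(\beta)\equiv
q^{(\theta,\theta)}k_\theta F(\theta)\,\sigma(u_\beta)
\end{equation}
modulo the right ideal $R=\sum_{j\in J}e_jU$.

On the other hand, (D2) and Lemma \ref{lem:stable} give
\[
k_\gamma\,y\,e_j\equiv(q_j-q_j^{-1})^{-1}\,k_{\gamma-\al_j}\,e_j'(y)\pmod R
\qquad(y\in M,\ j\in J,\ \gamma\in\sfQ).
\]
This can be iterated, because $e_j'(y)\in M$ and $R$ is a right ideal. As $\sigma$
reverses each monomial of $u_\beta$, we find
\[
k_\theta F(\theta)\,\sigma(u_\beta)\equiv
c_\beta^{-1}\,k_\beta\,\big(u_\beta\cdot F(\theta)\big)\pmod R.
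\]
We compare this with \eqref{eq:congruence}. Since $R\cap U^0U^-=0$ by the
triangular decomposition, the first assertion follows. For the second, use
\eqref{eq:x0}, $(\al_r,\al_r)=(\theta,\theta)$ and
$(q_j-q_j^{-1})/(1-q_j^2)=-q_j^{-1}$.
\end{proof}

\section{Prefundamental modules}\label{sec:prefund}

\subsection{$U_q(\bo)$-module structures on $U_q^-(w_r)$}
For $y\in M_{-\beta}$, define linear operators $\mu_y^\pm$ on $M$ by
\[
\mu_y^-(u)=yu,\qquad \mu_y^+(u)=q^{-(\beta,\wt u)}uy
\]
for homogeneous $u$. Then $\mu_y^\pm(1)=y$, and for $y'\in M_{-\beta'}$ we have
\begin{equation}\label{eq:product}
\mu_y^-\mu_{y'}^-=\mu^-_{yy'},\qquad
\mu_y^+\mu_{y'}^+=q^{(\beta,\beta')}\mu^+_{y'y}.
\end{equation}
The Leibniz rule \eqref{eq:Leibniz}, applied to $yu$ and to $uy$, becomes
\begin{equation}\label{eq:commutator}
e_i'\,\mu_y^\pm-q^{\pm(\al_i,\beta)}\mu_y^\pm\,e_i'=\mu^\pm_{e_i'(y)}
\qquad(i\in I_0).
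\end{equation}

\begin{prop}\label{prop:module}
For $a\in\bk^\times$ and either sign, the formulas
\[
k_iu=q^{(\al_i,\wt u)}u\quad(i\in I),\qquad
e_iu=e_i'(u)\quad(i\in I_0),\qquad
e_0u=a\,\mu^\pm_{\xz}(u)
\]
define a $U_q(\bo)$-module structure on $M$, which we denote by $M^\pm_{r,a}$.
\end{prop}
\begin{proof}
The operators preserve $M$ by (T4) and Lemma \ref{lem:stable}. Each $e_i$
$(i\in I)$ shifts weights by $\al_i$ modulo $\delta$, which gives the relations
involving the $k_i$. The Serre relations among the $e_i'$ are already known. It
remains to show $S_{i0}(e_i',X)=S_{0i}(X,e_i')=0$ for $i\in I_0$, where
$X=\mu^\pm_{\xz}$. Put $y_m=(e_i')^m(\xz)\in M_{-(\theta-m\al_i)}$.
\smallskip

{\it Case 1}. Consider $S_{i0}(e_i',X)$. By \eqref{eq:commutator}, the operator
$D(e_i',q_i^{\mp(a_{i0}+2m)})$ sends $\mu^\pm_{y_m}$ to $\mu^\pm_{y_{m+1}}$. Hence
\eqref{eq:Serre} gives $S_{i0}(e_i',X)=\mu^\pm_{y}$ with $y=y_{1-a_{i0}}$, and
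$y=0$ by Lemma \ref{lem:x0}.
\smallskip

{\it Case 2}. Consider $S_{0i}(X,e_i')$. If $a_{0i}=0$, it is equal to
$-S_{i0}(e_i',X)=0$. Suppose that $a_{0i}<0$. By \eqref{eq:commutator}, and by
\eqref{eq:product} with Lemma \ref{lem:x0}, we have
\[
D\big(X,q_0^{\pm a_{0i}}\big)(e_i')=-q_0^{\pm a_{0i}}\mu^\pm_{y_1},\qquad
D\big(X,q_0^{\pm(a_{0i}+2)}\big)(\mu^\pm_{y_1})=0.
\]
Thus the factors $m=0,1$ in \eqref{eq:Serre} together annihilate $e_i'$.
\end{proof}

\begin{prop}\label{prop:irreducible}
The $U_q(\bo)$-module $M^\pm_{r,a}$ is irreducible.
\end{prop}
\begin{proof}
Let $V$ be a non-zero submodule. A non-zero element of $V$ of least degree in the
$f_i$ is killed by every $e_i'$ $(i\in I_0)$, so it is a scalar by (D1). Hence
$1\in V$.

Let $A$ be the set of homogeneous $y\in M$ such that $\mu_y^\pm(V)\subset V$. It
contains $\xz$ and the scalars. It is stable under each $e_i'$ by
\eqref{eq:commutator}, and under products by \eqref{eq:product}. By Proposition
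\ref{prop:key}, it contains $F(\beta)$ for all $\beta\in\Phi$. Therefore every PBW
monomial $y$ of $M$ belongs to $A$, and $y=\mu_y^\pm(1)\in V$.
\end{proof}

\subsection{Realization of cominuscule prefundamental modules}

\begin{thm}\label{thm:main}
For cominuscule $r\in I_0$ and $a\in\bk^\times$, we have
\[
M^-_{r,a}\cong L^-_{r,a\eta_r},\qquad M^+_{r,a}\cong L^+_{r,-a\eta_r},
\]
where $\eta_r$ is given by \eqref{eq:eta}.
\end{thm}
\begin{proof}
Write $\mathbf 1$ for $1\in M^\pm_{r,a}$. We have $e_i\mathbf 1=0$ and
$k_i\mathbf 1=\mathbf 1$ for $i\in I_0$. By Proposition \ref{prop:irreducible}, it
suffices to compute
\begin{equation}\label{eq:psi on 1}
\psi^+_{i,m}\mathbf 1=(q_i-q_i^{-1})\,e_i\,x^-_{i,m}\mathbf 1\qquad(m\ge1).
\end{equation}
The vector $x^-_{i,m}\mathbf 1$ lies in $M_{-\al_i}$. By \eqref{eq:weights}, this
space is $\bk f_r$ for $i=r$ and zero for $i\in J$. In particular, $\Psi_i(z)=1$
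for $i\in J$.

Put $p=q_r$, $f=f_r$, $X_m=(p-p^{-1})x^-_{r,m}$ and $b=a\eta_r$. Since $q_0=p$
and $a_0=a_r=1$, we have $b=-o(r)(p-p^{-1})p^{-2}a\kappa$.

For $j\in J$ and $l\ge0$, we have $e_j'(f^l)=0$, and so
$e_j'\mu_y^\pm(f^l)=\mu^\pm_{e_j'(y)}(f^l)$ by \eqref{eq:commutator}. Hence
\eqref{eq:u} and Proposition \ref{prop:key} give
\[
\E_{\delta-\al_r}f^l=u_{\al_r}e_0f^l=a\,\mu^\pm_{u_{\al_r}\cdot\xz}(f^l)
=a\kappa\,\mu_f^\pm(f^l).
\]
Here $\mu_f^-(f^l)=f^{l+1}$ and $\mu_f^+(f^l)=p^{2l}f^{l+1}$. By
\eqref{eq:extreme}, it follows that
\[
X_1f^l=b\,\epsilon^lf^{l+1},\qquad\text{where}\quad
\epsilon=
\begin{cases}
p^{-2}&\text{for $M^-_{r,a}$,}\\
1&\text{for $M^+_{r,a}$.}
\end{cases}
\]
Since $e_r'(f^2)=(1+p^{-2})f$, the element
$H=k_r^{-1}\psi^+_{r,1}=k_r^{-1}[e_r,X_1]$ satisfies
\[
H\mathbf 1=b\,\mathbf 1,\qquad Hf=b\big(\epsilon(p^2+1)-p^2\big)f.
\]
As $X_m\mathbf 1\in\bk f$, we get
$[H,X_m]\mathbf 1=b(p^2+1)(\epsilon-1)X_m\mathbf 1$. By \eqref{eq:recursion},
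\[
X_{m+1}\mathbf 1=b\,\frac{1-\epsilon}{1-p^{-2}}\,X_m\mathbf 1\qquad(m\ge1).
\]
Thus $X_m\mathbf 1=b^mf$ in $M^-_{r,a}$, while $X_m\mathbf 1=\delta_{m,1}\,bf$ in
$M^+_{r,a}$. By \eqref{eq:psi on 1}, we conclude that $\Psi_r(z)=(1-bz)^{-1}$ in
the first case and $\Psi_r(z)=1+bz$ in the second.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} and the PBW basis of $M$ give
${\rm ch}(L^\pm_{r,a})=\prod_{\beta\in\Phi}(1-e^{-\beta})^{-1}$. So the
cominuscule case of the formula of Mukhin and Young \cite{MY14} is a consequence
of the above proof.
\end{rem}

\begin{rem}\label{rem:eta}
If $h$ and $h^\vee$ are the Coxeter and dual Coxeter numbers, then \eqref{eq:eta}
reads $\eta_r=(-1)^{h+1}o(r)\,q_r^{-h^\vee}(q_r-q_r^{-1})$, that is,
\[
o(r)\,\eta_r=
\begin{cases}
(-1)^nq^{-n-1}(q-q^{-1}) & \text{for $A_n^{(1)}$,}\\
-q^{-4n+2}(q^2-q^{-2}) & \text{for $B_n^{(1)}$,}\\
-q^{-2n-2}(q^2-q^{-2}) & \text{for $C_n^{(1)}$,}\\
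-q^{-2n+2}(q-q^{-1}) & \text{for $D_n^{(1)}$,}\\
-q^{-12}(q-q^{-1}) & \text{for $E_6^{(1)}$,}\\
-q^{-18}(q-q^{-1}) & \text{for $E_7^{(1)}$.}
\end{cases}
\]
The computations in \cite{JKP24} are also made with the dual root vector, although
the normalizing product displayed in \cite[\S5.2]{JKP24} runs over $I_0$ instead
of $J$. For types $A$, $D$, $E$, the above values are those of
\cite[Theorem 5.4]{JKP24}. For types $B$ and $C$ they are different, and the
discrepancy comes from the leading coefficient of $\E_{\delta-\al_r}$ in
\cite[Lemma 5.11]{JKP24}. It affects only the value of $\eta_r$. The next example
confirms our value in the smallest case, independently of Proposition
\ref{prop:key}.
\end{rem}

\begin{ex}
Let $\g$ be of type $C_2^{(1)}$ and $r=2$. Then $q_1=q$, $q_0=q_2=q^2$,
$w_2=s_2s_1s_2$, and $\tau$ exchanges $0$ and $2$. We have
\begin{align*}
F(\theta)&=T_2T_1(f_2)=f_1^{(2)}f_2-qf_1f_2f_1+q^2f_2f_1^{(2)},\\
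\E_{\delta-\al_2}&=T_0T_1(e_0)=e_0e_1^{(2)}-q^{-1}e_1e_0e_1+q^{-2}e_1^{(2)}e_0.
\end{align*}
By \eqref{eq:Leibniz}, $e_1\cdot F(\theta)=(q^{-1}-q)(f_1f_2-q^2f_2f_1)$ and
$e_1^{(2)}\cdot F(\theta)=(1-q^2)^2f_2$. Hence $e_1^{(2)}\cdot\xz=f_2$ and
$\E_{\delta-\al_2}\mathbf 1=aq^{-2}f_2$. This agrees with $\kappa=q^{-2}$, whereas
\cite[Proposition 5.12]{JKP24} has $aq^{-1}f_2$.
\end{ex}

\end{document}
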